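\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B^d}
\newcommand{\Sp}{\partial\mathbb B^d}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Harmonic polynomials and Richter's formula]
{Harmonic polynomials and \\ Richter's formula on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Poisson integral, Dirichlet-type spaces, harmonic polynomials,
joint $2$-isometry}
\subjclass[2020]{Primary 47A13; Secondary 31B05, 31C25}

\begin{abstract}
We give a short proof of the ball analogue of Richter's formula, due to
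Chavan, Gupta and Reza. The formula is checked on products of a power of
$\|z\|^2$ and a homogeneous harmonic polynomial, where it reduces to
integrating a power of the radius. Neither Green's theorem nor an
approximation of the measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

Harmonically weighted Dirichlet spaces entered operator theory through
Richter's model for cyclic analytic $2$-isometries \cite{Ri}. The spaces
are tied to the operators by an identity that records how the weighted
Dirichlet integral grows under multiplication by the coordinate function.
Chavan, Gupta and Reza \cite[Theorem 2.1]{CGR} found the counterpart of
this identity on the open unit ball $\B$ of $\mathbb C^d$, and applied it
to joint $2$-isometries in the sense of \cite{GR}. The purpose of this note
is to prove their formula by a direct computation.

The weights in question come from the Euclidean {\it Poisson kernel}
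\[
P(z,\zeta)=\frac{1-\|z\|^2}{\|z-\zeta\|^{2d}},
\quad z\in\B,\ \zeta\in\Sp .
\]
The {\it Poisson integral} of a complex Borel measure $\mu$ on $\Sp$ is the
harmonic function
$P[\mu](z)=\int_{\Sp}P(z,\zeta)\,d\mu(\zeta)$, $z\in\B$.
We write $V$ and $\sigma$ for the volume measure on $\B$ and the surface
measure on $\Sp$, each scaled to have mass $1$. Two elementary facts will be
used.
\begin{itemize}
\item For $\eta,\zeta\in\Sp$ and $0\leqslant r<1$ we have
$\|r\eta-\zeta\|=\|r\zeta-\eta\|$, and so
\begin{equation}\label{sym}
P(r\eta,\zeta)=P(r\zeta,\eta).
\end{equation}
\item If a Borel function $f$ on $\B$ is non-negative or integrable, then in
polar coordinates (see \cite[1.4.3]{Ru})
\begin{equation}\label{polar}
\int_{\B}f\,dV=2d\int_0^1r^{2d-1}\int_{\Sp}f(r\eta)\,d\sigma(\eta)\,dr .
\end{equation}
\end{itemize}
The only result we take from potential theory is the classical Poisson
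formula (see \cite[Chapter 1]{ABR}). In the proof of the main theorem it is
applied only to homogeneous harmonic polynomials.

\begin{theorem}[Poisson's formula]\label{Poisson}
If $h$ is harmonic on a neighbourhood of the closed unit ball, then
\[
h(z)=\int_{\Sp}P(z,\eta)h(\eta)\,d\sigma(\eta),\quad z\in\B .
\]
\end{theorem}

For $d=1$, the identity we are after appears in
\cite[Proof of Theorem 4.1]{Ri}. It says that for a finite positive Borel
measure $\mu$ on the boundary of the unit disc $\mathbb D$ and for
polynomials $p,q$,
\[
\int_{\mathbb D}(zp)'\,\overline{(zq)'}\,P[\mu]\,dV
=\int_{\mathbb D}p'\,\overline{q'}\,P[\mu]\,dV
+\int_{\partial\mathbb D}p\,\overline q\,d\mu .
\]
The version on the ball, stated as Theorem \ref{main} below, involves all
the monomials of a given degree $k$. Its proof in \cite{CGR} has three
stages. A telescoping argument reduces the problem to $k=1$. Green's theorem
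is then applied on the ball of radius $R<1$, since $P[\mu]$ may be singular
at the boundary. Finally $R$ tends to $1$, which requires the weak*
convergence of the measures $P[\mu](R\zeta)\,d\sigma(\zeta)$ to $\mu$.

More recently, Kujur and Reza \cite{KR} have extended the local Douglas
formula of Richter and Sundberg \cite{RS} to the ball. They use it to show
that the coordinate functions are always multipliers of the Dirichlet-type
space and form a joint $2$-isometry. Their results go well beyond
polynomials, and rest on Green's representation formula and the boundary
behaviour of the Green function.

Our argument starts from the observation that the Laplacian and the Poisson
kernel produce reciprocal constants. If $h$ is a harmonic polynomial,
homogeneous of degree $m$, and $j\geqslant1$, then the complex Laplacian of
$\|z\|^{2j}h$ is $j(j+m+d-1)\|z\|^{2j-2}h$. On the other hand, the integral
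of $\|z\|^{2j-2}h$ against $P(\cdot,\zeta)$ is $d\,h(\zeta)/(j+m+d-1)$. The
degree $m$ cancels and leaves $jd\,h(\zeta)$. This is linear in $j$, and that
linearity is Richter's formula. All values of $k$ are handled at once, and
there is no integration by parts or passage to the boundary.

The ingredients are not new. Lemma \ref{Gauss} is the classical
decomposition of polynomials going back to Gauss (see
\cite[Theorem 5.7]{ABR}), and we include its proof. Spherical harmonics are
a standard tool for unweighted Dirichlet integrals (see, for example,
\cite{YQ}). The idea of writing the integrand as a Laplacian is taken from
\cite[Lemma 2.3]{CGR}, and the use of \eqref{sym} and \eqref{polar} to
integrate the Poisson kernel itself over $\B$ is noted in
\cite[Section 1]{CGR}. The contribution of this note is to combine them
through the cancellation above. Section 2 contains the complete proof, and
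Section 3 records two consequences.

\section{Richter's formula via harmonic polynomials}

We first fix the notation. For $\gamma$ in the set $\mathbb Z_+^d$ of
$d$-tuples of non-negative integers, the symbols $|\gamma|$, $\gamma!$ and
$z^\gamma$ have their usual multi-index meanings. Put
$\inp{z}{w}=\sum_{l=1}^d z_l\overline w_l$ and
\[
\partial_l=\frac{\partial}{\partial z_l},\quad
\overline\partial_l=\frac{\partial}{\partial\overline z_l},\quad
\nabla=(\partial_1,\ldots,\partial_d),\quad
\Delta=\sum_{l=1}^d\partial_l\overline\partial_l .
\]
Let $\mathcal P$ be the space of complex polynomials in
$z_1,\ldots,z_d,\overline z_1,\ldots,\overline z_d$. For $m\in\mathbb Z_+$,
let $\mathcal H_m$ consist of those $h\in\mathcal P$ that satisfy
$\Delta h=0$ and $h(rz)=r^mh(z)$ for all $r>0$.

The following is \cite[Theorem 2.1]{CGR}. It is stated there for finite
positive measures, but positivity plays no role.

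\begin{theorem}\label{main}
Let $\mu$ be a complex Borel measure on $\Sp$. For all
$p,q\in\mathbb C[z_1,\ldots,z_d]$ and $k\in\mathbb Z_+$,
\begin{equation}\label{Richter}
\begin{split}
\sum_{|\gamma|=k}\frac{|\gamma|!}{\gamma!}
&\int_{\B}\inp{\nabla(z^\gamma p)}{\nabla(z^\gamma q)}\,P[\mu]\,dV\\
&=\int_{\B}\inp{\nabla p}{\nabla q}\,P[\mu]\,dV
+kd\int_{\Sp}p\,\overline q\,d\mu .
\end{split}
\end{equation}
\end{theorem}

We need two lemmas. The first supplies a convenient spanning set for
$\mathcal P$.

\begin{lemma}\label{Gauss}
If $h\in\mathcal H_m$ and $j\geqslant1$, then
\begin{equation}\label{Lap}
\Delta(\|z\|^{2j}h)=j(j+m+d-1)\,\|z\|^{2j-2}h .
\end{equation}
Moreover, the functions $\|z\|^{2j}h$, with $j,m\in\mathbb Z_+$ and
$h\in\mathcal H_m$, span $\mathcal P$.
\end{lemma}

\begin{proof}
Since $\Delta h=0$, the product rule gives
\[
\Delta(\|z\|^{2j}h)=j(j+d-1)\|z\|^{2j-2}h
+j\|z\|^{2j-2}\sum_{l=1}^d
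\big(z_l\partial_lh+\overline z_l\overline\partial_lh\big).
\]
The last sum is $mh$ by Euler's identity, which proves \eqref{Lap}.

Let $\mathcal S$ be the span in question. It contains every harmonic
polynomial, because the homogeneous parts of such a polynomial are harmonic.
Now let $u\in\mathcal P$ be non-constant. By induction on the degree,
$\Delta u\in\mathcal S$. As the constant in \eqref{Lap} is non-zero,
$\Delta u=\Delta v$ for some $v\in\mathcal S$. Then $u-v$ is harmonic, and
hence $u\in\mathcal S$.
\end{proof}

The second lemma evaluates the relevant integral on this spanning set.

\begin{lemma}\label{count}
Let $\mu$ be a complex Borel measure on $\Sp$. Then $P[\mu]\in L^1(V)$, and
for $j,m\in\mathbb Z_+$ and $h\in\mathcal H_m$,
\begin{equation}\label{key}
\int_{\B}\Delta(\|z\|^{2j}h)\,P[\mu]\,dV=jd\int_{\Sp}h\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<r<1$. By Fubini's theorem, \eqref{sym} and Poisson's formula,
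\[
\int_{\Sp}h(\eta)P[\mu](r\eta)\,d\sigma(\eta)
=\int_{\Sp}h(r\zeta)\,d\mu(\zeta)=r^m\int_{\Sp}h\,d\mu .
\]
Applied to $h=1$ and the measure $|\mu|$, this and \eqref{polar} show that
$P[\mu]\in L^1(V)$. Both sides of \eqref{key} vanish if $j=0$. If
$j\geqslant1$, then by \eqref{polar},
\begin{align*}
\int_{\B}\|z\|^{2j-2}h\,P[\mu]\,dV
&=2d\int_0^1r^{2d-1}\,r^{2j-2+m}\,r^m\,dr\int_{\Sp}h\,d\mu\\
&=\frac{d}{j+m+d-1}\int_{\Sp}h\,d\mu .
\end{align*}
Multiply by $j(j+m+d-1)$ and use \eqref{Lap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\inp{\nabla f}{\nabla g}=\Delta(f\overline g)$ for holomorphic
$f,g$, and
$\sum_{|\gamma|=k}\frac{|\gamma|!}{\gamma!}|z^\gamma|^2=\|z\|^{2k}$ by the
multinomial theorem. So \eqref{Richter} is the case $u=p\overline q$ of
\begin{equation}\label{linear}
\int_{\B}\big(\Delta(\|z\|^{2k}u)-\Delta u\big)P[\mu]\,dV
=kd\int_{\Sp}u\,d\mu,\quad u\in\mathcal P .
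\end{equation}
Both sides are linear in $u$, so by Lemma \ref{Gauss} we may take
$u=\|z\|^{2j}h$ with $h\in\mathcal H_m$. By Lemma \ref{count}, the left side
is then
\[
(j+k)d\int_{\Sp}h\,d\mu-jd\int_{\Sp}h\,d\mu=kd\int_{\Sp}h\,d\mu .
\]
This equals the right side, since $u=h$ on $\Sp$.
\end{proof}

The two lemmas also evaluate the individual integrals in \eqref{Richter}.

\begin{corollary}\label{closed}
Given $p,q\in\mathbb C[z_1,\ldots,z_d]$, write
$p\overline q=\sum_{j=0}^n\|z\|^{2j}h_j$ with harmonic polynomials $h_j$.
Then, for any complex Borel measure $\mu$ on $\Sp$,
\[
\int_{\B}\inp{\nabla p}{\nabla q}\,P[\mu]\,dV
=d\sum_{j=0}^n j\int_{\Sp}h_j\,d\mu .
\]
\end{corollary}

\begin{proof}
Apply \eqref{key} to the homogeneous parts of each $h_j$ and add.
\end{proof}

\begin{remark}
For $d=1$, $p=z^a$ and $q=z^b$, a single term suffices, with
$j=\min\{a,b\}$. Corollary \ref{closed} then gives the known value
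$\min\{a,b\}\int_{\partial\mathbb D}\zeta^{a-b}\,d\mu(\zeta)$
(cf. \cite[Section 3]{Ry}).
\end{remark}

\section{Holomorphic functions and uniqueness of the weight}

The application to joint $2$-isometries in \cite[Theorem 3.4]{CGR} relies on
an identity for holomorphic functions on smaller balls, namely
\cite[Proposition 2.5]{CGR}. There it is obtained from Green's theorem on the
way to \eqref{Richter}. We check that it follows in turn from
\eqref{Richter}, so that nothing is lost by the shorter route.

\begin{proposition}
Let $\mu$ be a complex Borel measure on $\Sp$, let $f,g$ be holomorphic on
$\B$, and let $0<R<1$. Then
\begin{multline*}
\sum_{l=1}^d\int_{R\B}\inp{\nabla(z_lf)}{\nabla(z_lg)}\,P[\mu]\,dV
-R^2\int_{R\B}\inp{\nabla f}{\nabla g}\,P[\mu]\,dV\\
=dR^{2d}\int_{\Sp}f(R\zeta)\overline{g(R\zeta)}\,
P[\mu](R\zeta)\,d\sigma(\zeta).
\end{multline*}
\end{proposition}

\begin{proof}
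Put $d\nu(\zeta)=P[\mu](R\zeta)\,d\sigma(\zeta)$. By Poisson's formula,
$P[\nu](z)=P[\mu](Rz)$. The Taylor polynomials of $f_R(z)=f(Rz)$ and
$g_R(z)=g(Rz)$ converge uniformly on the closed unit ball, together with
their first derivatives. Hence \eqref{Richter} holds for $k=1$ with
$\nu,f_R,g_R$ in place of $\mu,p,q$. We have
\[
\nabla(z_lf_R)(z)=\big(\nabla(z_lf)\big)(Rz),\qquad
\nabla f_R(z)=R\,(\nabla f)(Rz),
\]
and likewise for $g$. It remains to substitute $w=Rz$ in the volume integrals
and multiply by $R^{2d}$.
\end{proof}

It is observed in \cite[Remark 2.6]{CGR} that \eqref{Richter} fails in
general for the invariant Poisson integral. Lemma \ref{Gauss} shows that no
weight other than $P[\mu]$ can work.

\begin{proposition}
Let $\mu$ be a complex Borel measure on $\Sp$ and let
$\mathsf w\in L^1(V)$. If \eqref{Richter} holds for all $p,q$ and $k$ with
$\mathsf w$ in place of $P[\mu]$, then $\mathsf w=P[\mu]$ almost everywhere.
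\end{proposition}

\begin{proof}
The products $p\overline q$ span $\mathcal P$, so \eqref{linear} holds for
both weights. Subtract the two identities and take $u=h\in\mathcal H_m$. By
\eqref{Lap},
\[
\int_{\B}\|z\|^{2k-2}h\,\big(\mathsf w-P[\mu]\big)\,dV=0,
\quad k\geqslant1 .
\]
By Lemma \ref{Gauss}, the measure $(\mathsf w-P[\mu])\,dV$ annihilates
$\mathcal P$. It is therefore zero, by the Weierstrass approximation theorem.
\end{proof}

\begin{thebibliography}{CGR}

\bibitem[ABR]{ABR} S. Axler, P. Bourdon and W. Ramey,
{\it Harmonic function theory}, second edition, Graduate Texts in
Mathematics 137, Springer-Verlag, New York, 2001.

\bibitem[CGR]{CGR} S. Chavan, R. Gupta and Md. R. Reza,
Dirichlet-type spaces on the unit ball and joint $2$-isometries, 2020,
arXiv:2001.09616.

\bibitem[GR]{GR} J. Gleason and S. Richter,
$m$-Isometric commuting tuples of operators on a Hilbert space,
{\it Integral Equations Operator Theory} {\bf 56} (2006), 181--196.

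\bibitem[KR]{KR} A. Kujur and Md. R. Reza,
A multivariate local Douglas formula and superharmonically weighted
Dirichlet spaces on the Euclidean unit ball, 2026, arXiv:2612.11703.

\bibitem[Ri]{Ri} S. Richter,
A representation theorem for cyclic analytic two-isometries,
{\it Trans. Amer. Math. Soc.} {\bf 328} (1991), 325--349.

\bibitem[RS]{RS} S. Richter and C. Sundberg,
A formula for the local Dirichlet integral,
{\it Michigan Math. J.} {\bf 38} (1991), 355--379.

\bibitem[Ru]{Ru} W. Rudin,
{\it Function theory in the unit ball of $\mathbb C^n$},
Classics in Mathematics, Springer-Verlag, Berlin, 2008.

\bibitem[Ry]{Ry} E. Rydhe,
Cyclic $m$-isometries and Dirichlet type spaces,
{\it J. Lond. Math. Soc.} {\bf 99} (2019), 733--756.

\bibitem[YQ]{YQ} Y. Yang and T. Qian,
Higher dimensional versions of the Douglas--Ahlfors identities, 2024,
arXiv:2410.23328.

\end{thebibliography}

\end{document}
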